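\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Av}{\mathbb{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cay}{cay}
\DeclareMathOperator{\eig}{eig}

\title[Quantum Fourier transforms for finite classical groups]{Quantum Fourier transforms for finite classical groups of bounded rank: descents and Fourier sampling}
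\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct quantum circuits of size polynomial in $\log q$ for weak Fourier sampling over $\mathrm{U}_n(q)$, $\mathrm{Sp}_n(q)$ and $\mathrm{SO}_n^{\pm}(q)$, where $n$ is fixed and $q$ is odd. The error is measured in operator norm, so every irreducible representation is covered. We also obtain a quantum Fourier transform for these groups whose matrix index registers exceed the minimal length by at most $\log\log q+O(1)$ qubits. The circuits are built from Bessel and Fourier--Jacobi descents.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group. For $\pi\in\Irr(G)$, denote by $d_\pi$ its dimension and by $e_\pi\in\C[G]$ its central idempotent. The quantum Fourier transform over $G$ is the unitary map
\begin{equation}\label{eq:qft}
\ket{g}\longmapsto\sum_{\pi\in\Irr(G)}\sqrt{\frac{d_\pi}{|G|}}\;\sum_{a,b=1}^{d_\pi}\pi(g)_{ab}\,\ket{\pi,a,b}.
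\end{equation}
Many of its applications use only the label $\pi$. Extracting this label from a unitary representation of $G$, that is, applying the isometry $y\mapsto\sum_\pi e_\pi y\otimes\ket{\pi}$, is called weak Fourier sampling. In both problems one looks for circuits of size polynomial in $\log|G|$.

Beals \cite{Beals} gives such circuits for the symmetric groups. Moore, Rockmore and Russell \cite{MRR} extend his method to general chains of subgroups. For classical groups of dimension $n$ over $\F_q$ their method needs $q^{O(n)}$ gates, and Childs and van Dam \cite{CvD} list the classical groups among the main open cases. Recently, Bruinsma, Posta, Stokvis, Grinko and Ozols \cite{BPSGO} obtained circuits of size polynomial in $\log q$ for $\mathrm{GL}_2(\F_q)$. We know of no published circuits of this size in higher rank, even for weak Fourier sampling.

In this paper, we treat the unitary, symplectic and special orthogonal groups of any fixed rank. Our main result is the following.

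\begin{thm*}
For every $n$ there is a constant $C$ with the following property. Let $q$ be an odd prime power, let $G$ be $\mathrm{U}_n(q)$, $\mathrm{Sp}_n(q)$ or $\mathrm{SO}_n^{\pm}(q)$, and let $0<\varepsilon<\frac12$. The elements of $\Irr(G)$ have labels of at most $C\log q$ bits, and each of the following isometries is implemented, within $\varepsilon$ in operator norm, by a circuit with at most $\log(q/\varepsilon)^C$ gates.
\begin{enumerate}
\item The map $y\mapsto\sum_\pi e_\pi y\otimes\ket\pi$, on any unitary representation of $G$ whose controlled action is available as a gate.
\item The map
\begin{equation}\label{eq:main}
\ket{g}\longmapsto\sum_{\pi\in\Irr(G)}\sqrt{\frac{d_\pi}{m_\pi|G|}}\;\sum_{a,b=1}^{D_\pi}\widetilde\pi(g)_{ab}\,\ket{\pi,a,b}.
\end{equation}
Here $1\le m_\pi\le C$ and $D_\pi\le Cd_\pi\log q$, and $\widetilde\pi$ is unitarily equivalent to the direct sum of $m_\pi$ copies of $\pi$ and a zero block.
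\end{enumerate}
\end{thm*}

The first part settles the size of weak Fourier sampling circuits for these groups, up to a polynomial. The second part is a redundant form of \eqref{eq:qft}. We were not able to achieve $m_\pi=1$ and $D_\pi=d_\pi$. Our circuits are non-uniform: they contain a bounded table of data about $G$, and $O(\log q)$ group elements chosen at random.

In Section \ref{sec:swap}, we prove the first part, which appears there as Theorem \ref{thm:sampling}. Its proof goes through the operator which swaps two copies of an unknown irreducible representation $\pi$. By Schur's lemma, this operator is available as soon as we can transfer a constant fraction of $\pi$ to an ordinary register. We make the transfer with the descents and root exchanges of Ginzburg, Rallis and Soudry \cite{GRS}. Passing from one descent to the next is an algorithmic version of the reduction of Gan, Gross and Prasad \cite[Sections 15, 16]{GGP}. The theory of wave front sets \cite{Lusztig,Taylor} shows that a constant fraction is reached for every $\pi$, however small its Plancherel measure. Related ways of moving a vector out of a representation appear in Harrow \cite{Harrow}, in Bostanci, Nehoran and Zhandry \cite{BNZ}, and, for compact Lie groups, in Schmidhuber and Harrow \cite{SH}, who move it towards the highest weight.

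In Section \ref{sec:qft}, we deduce the second part as Theorem \ref{thm:qft}. The labels come from the Jordan decomposition of characters. Their construction is independent of the rest of the paper and is given in Appendix \ref{sec:labels}.

\section{Fourier sampling over a finite classical group}\label{sec:swap}

In this section, we introduce the swap operator and reduce its implementation to the construction of certain maps, which we call funnels. We then construct a funnel for each descent, and show that these funnels suffice.

\subsection{Preliminaries and notations}

\subsubsection{Notations}
Let $\F=\F_q$, of characteristic $p\neq2$, and fix a non-trivial additive character $\psi$ of $\F$. Let $V$ be a non-degenerate orthogonal or symplectic space over $E=\F$, or a hermitian space over $E=\F_{q^2}$, with $\dim_EV=n$. Put $\psi_E(x)=\psi(x+\bar x)$, where $\bar x=x$ if $E=\F$. We denote by $G=G(V)$ the group $\mathrm{SO}(V)$, $\mathrm{Sp}(V)$ or $\mathrm{U}(V)$, and by $\g=\g(V)$ the space of skew-adjoint operators, with the non-degenerate $\F$-valued form $\tr(X\xi)$. The Cayley map $\cay(X)=(1+X/2)(1-X/2)^{-1}$ is a bijection from the nilpotent elements of $\g$ to the unipotent elements of $G$.

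The letters $c,C$ denote positive constants depending only on $n$, which may change from line to line. \emph{Bounded} means at most $C$. The main theorem is trivial when $|G|$ is bounded, so we always assume $q\ge C$. A \emph{module} is a finite dimensional unitary representation.

We identify $L^2(G)$ with $\bigoplus_\pi\End(\pi)$, with the Hilbert--Schmidt norm, by $\ket g\mapsto(\sqrt{d_\pi/|G|}\,\pi(g))_\pi$. It is a module under left translation. The \emph{character state}
$$\Omega_\pi=|G|^{-1/2}\sum_{g\in G}\overline{\chi_\pi(g)}\,\ket g$$
corresponds to $d_\pi^{-1/2}\,\mathrm{id}_\pi$.

\subsubsection{Efficient operators}
We call a linear map $A$ between registers \emph{efficient} if there is $\alpha\le(\log q)^C$ such that, for every $\varepsilon$, some circuit $\mathcal U$ with at most $\log(q/\varepsilon)^C$ gates satisfies $\|A/\alpha-\bra0\mathcal U\ket0\|\le\varepsilon$. Here $\ket0$ and $\bra 0$ refer to ancillas. A map defined on a subspace is extended by zero, and a vector is regarded as a map from $\C$.

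Besides one- and two-qubit gates, a circuit may act on a module $Y$ by the gate $\sum_g\ket g\bra g\otimes g$. We call the resulting operators \emph{natural}. They are matrices over $\C[G]$, and the error bound is required for all $Y$. The same terminology applies to several modules. We use the following standard facts.
\begin{itemize}
\item Efficiency is preserved by adjoints, complex conjugates, boundedly many sums, products and tensor products, controlled direct sums, and averages over a set whose uniform superposition is efficient.
\item If $A$ is efficient and its non-zero singular values are at least $c$, then its polar part and its pseudo-inverse are efficient. An efficient isometry can be implemented with $\alpha=1$. See \cite{GSLW}.
\item A value computed with error probability $\varepsilon$ can be copied and the computation reversed, at the cost of an error $O(\sqrt\varepsilon)$. Multiplication by a bounded, efficiently computable function is efficient.
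\item Fourier transforms over explicit abelian groups, discrete logarithms and factorization of polynomials over $\F$ have polynomial cost \cite{CvD}.
\end{itemize}
The controlled action of a Heisenberg--Weil representation of bounded rank is efficient as well. Indeed, in the Schr\"odinger model \cite{Gerardin}, the Bruhat decomposition writes each operator as a bounded product of affine substitutions, computable phases and partial Fourier transforms. For unitary groups we always take the restriction of the Weil representation of the underlying symplectic space.

\begin{lem}\label{lem:variety}
Let $\mathbf X$ be an irreducible variety of dimension $\delta$, defined over $\F$ by boundedly many equations of bounded degree in an affine space of bounded dimension. Then the vector $q^{-\delta/2}\sum_{x\in\mathbf X(\F)}\ket x$ is efficient.
\end{lem}
\begin{proof}
Since $q\ge C$, Noether normalization gives a linear map $\mathbf X\to\mathbb A^\delta$ over $\F$ whose fibers have at most $C$ points. We can list the rational points of a fiber in lexicographic order by solving a zero-dimensional system of bounded size. Take the uniform superposition of the pairs $(y,i)\in\F^\delta\times\{1,\dots,C\}$, keep those for which the fiber over $y$ has an $i$-th point, and replace $(y,i)$ by this point.
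\end{proof}

In particular, we can average over $G$ and over all the algebraic subgroups used below.

\begin{lem}\label{lem:expand}
Let $\F^r$, with $r$ bounded, act efficiently on a space $Z$, and let $Z_0\subseteq Z$ have an efficient projector. Let $(g_x)_{x\in\mathcal X}$ be an efficient controlled family of unitaries, such that $\F^r$ acts on $g_xZ_0\subseteq Z$ by a character from which $x$ can be efficiently computed. Then $\ket x\otimes z\mapsto g_xz$ is an efficient isometry $\C^{\mathcal X}\otimes Z_0\to Z$.
\end{lem}
\begin{proof}
Apply $g_x$. Compute the character by phase estimation over $\F^r$, use it to erase $x$, and reverse the phase estimation.
\end{proof}

\subsubsection{Labels}
Each $\pi\in\Irr(G)$ lies in the Lusztig series of a semisimple element $s$ of the dual group. Let $\eig(\pi)$ be the set of eigenvalues of $s$ in the standard representation. They lie in $\F_{q^\nu}^*$, where $\nu=2\cdot n!$, and we store them as exponents of a fixed generator.

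\begin{thm}\label{thm:labels}
There is an injective labeling of $\Irr(G)$ by strings of at most $C\log q$ bits, for which circuits of polynomial size do the following.
\begin{enumerate}
\item They compute $\eig(\pi)$ and $d_\pi$ from the label of $\pi$. Given a bounded set $\Sigma$, they list the boundedly many $\pi$ with $\eig(\pi)\subseteq\Sigma$.
\item They implement $\ket\pi\mapsto\ket\pi\otimes\Omega_\pi$.
\item They find the label of $\pi$ from $C\log(1/\varepsilon)$ copies of $\Omega_\pi$, with probability at least $1-\varepsilon$.
\end{enumerate}
\end{thm}
We postpone the proof to the appendix.

\subsection{The swap operator}

For modules $Y_1,Y_2$, the \textbf{swap operator} $S$ on $Y_1\otimes Y_2$ is given by
$$S=\sum_\pi\frac{d_\pi}{|G|}\sum_{g\in G}e_\pi g\otimes g^{-1}.$$
It exchanges the two factors of $\pi\otimes\pi$, and it vanishes on $\pi\otimes\pi'$ for $\pi'\not\cong\pi$. The main result of this section is the following.

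\begin{thm}\label{thm:sampling}
The natural operators $S$ and $y\mapsto\sum_\pi e_\pi y\otimes\ket\pi$ are efficient.
\end{thm}

We begin by reducing the second assertion to the first.

\begin{lem}\label{lem:clone}
If $S$ is efficient, then so is $y\mapsto\sum_\pi e_\pi y\otimes\ket\pi$.
\end{lem}
\begin{proof}
As in generalized phase estimation \cite{Harrow}, apply $y\mapsto|G|^{-1/2}\sum_g\ket g\otimes g^{-1}y$. By Schur orthogonality, this sends $y\in\pi$ to $d_\pi^{-1/2}\sum_i(yw_i^*)\otimes w_i$, where $(w_i)$ is an orthonormal basis of $\pi$. Applying $S$, we get $\Omega_\pi\otimes y$. Thus we can produce copies of $\Omega_\pi$ without changing $y$. Compute the label by Theorem \ref{thm:labels}, copy it, and reverse the computation.
\end{proof}

By a \emph{functor} $\mathcal D$ we mean the image $\mathcal D(Y)$ of an efficient natural orthogonal projector on the tensor product of $Y$ with a fixed register.

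\begin{defn}
A \textbf{funnel} of width $K$ from $\mathcal D'$ to $\mathcal D$ is an efficient natural map
$$I:\C^K\otimes\mathcal D'(Y)\to\mathcal D(Y),\qquad I(\ket s\otimes y)=I_sy,$$
such that $\|I\|\le1$, and such that $B_I=K^{-1}\sum_sI_s^*I_s$ satisfies $B_I\ge c$ on $\mathcal D'(Y)$ for every $Y$.
\end{defn}

Funnels can be composed, and the widths multiply, since the operator attached to $I\circ(1\otimes I')$ is the average of $I_s'^*B_II_s'$.

\begin{prop}\label{prop:swap}
Suppose that we have boundedly many funnels to the identity functor. Suppose that for every $\pi\in\Irr(G)$ one of them, from $\mathcal D$ and of width $K$, satisfies $\mathcal D(\pi)\ne0$ and $d_\pi\le CK$. Then $S$ is efficient.
\end{prop}
\begin{proof}
For a funnel $I$, let $T=\sum_{s,t}I_tI_s^*\otimes I_sI_t^*$. It is efficient: we apply $I^*\otimes I^*$, exchange the two registers $\C^K$, and apply $I\otimes I$. Therefore
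$$\overline T=\Av_{g,h\in G}\,(h^{-1}\otimes g^{-1})\,T\,(g\otimes h)$$
is efficient. We have $\overline T(g\otimes h)=(h\otimes g)\overline T$. By Schur's lemma for $G\times G$, the operator $\overline T$ vanishes on $\pi\otimes\pi'$ for $\pi'\not\cong\pi$, and equals $t_\pi S$ on $\pi\otimes\pi$, where
$$t_\pi=\frac{\tr(ST)}{d_\pi^2}=\frac1{d_\pi^2}\sum_{s,t}\tr(I_tI_s^*I_sI_t^*)=\frac{K^2}{d_\pi^2}\tr\big(B_I^2\mid\mathcal D(\pi)\big)\ge0.$$
Add the operators $\overline T$ of all the funnels. By assumption, the coefficient of $S$ in the sum is at least $c$ for every $\pi$. Hence $S$ is the polar part of this sum, and it is efficient.
\end{proof}

\subsection{Descents}\label{subsec:descents}

A \textbf{block} of size $k\ge1$ in $V$ consists of a non-degenerate subspace $X$ with a basis $e_1,\dots,e_k$ and an element $f\in\g(X)$, such that
$$fe_i=e_{i+1}\ \ (i<k),\qquad fe_k=0,\qquad\langle e_a,e_b\rangle=0\ \text{ if }a+b\ne k+1.$$
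The size is odd in the orthogonal case and even in the symplectic case. Put $W=X^\perp$ and $j=\lfloor k/2\rfloor$. Let $U$ be the unipotent radical of the stabilizer of the isotropic flag defined by $e_1,\dots,e_j$, and let $\uu$ be its Lie algebra. Denote by $x_i(u)$ the coefficient of $e_i$ in $ue_{i+1}$. We define a representation $\omega$ of $U\rtimes G(W)$.

\subsubsection{The odd case}
For $k=2j+1$, let $\omega(u)=\psi_E(x_1(u)+\dots+x_j(u))$, and let $G(W)$ act trivially.

\subsubsection{The even case}
For $k=2j$, an element $u\in U$ induces an element $\bar u$ of a Heisenberg group, by acting on the subquotient $Ee_j\oplus W\oplus Ee_{j+1}$. This group is an extension of $W$ by $\F$, and $x_j$ is the coordinate on its center. Its commutator makes $W$ a symplectic space over $\F$. Let $\omega_W$ be the Heisenberg--Weil representation with central character $\psi$. We put $\omega(u)=\psi_E(x_1(u)+\dots+x_{j-1}(u))\,\omega_W(\bar u)$, and let $G(W)$ act by $\omega_W$.

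\medskip
In both cases, the \textbf{descent} of $Y$ is the $G(W)$-module
$$\mathcal D_f(Y)=(Y\otimes\overline\omega)^U.$$
It is the Bessel descent for odd $k$, and the Fourier--Jacobi descent for even $k$. Let $\eta=-1$ in the orthogonal case and $\eta=1$ in the symplectic case, and put
$$\kappa(k,n)=\begin{cases}\frac12(k-1)(2n-k)&V\text{ is hermitian},\\[2pt] \frac14(k-1)(2n-k)+\frac\eta2\lfloor k/2\rfloor&\text{otherwise}.\end{cases}$$

\subsection{A funnel for a descent}

Throughout this subsection, we assume that Theorem \ref{thm:sampling} holds for spaces of dimension less than $n$.

\begin{thm}\label{thm:funnel}
For a block $f$ of size $k$, there is a funnel from $\mathcal D_f$ to the identity functor, of width at least $cq^{\kappa(k,n)}$.
\end{thm}

The induction hypothesis enters through the following lemma. Let $W^-$ be the orthogonal sum of a space $W$ and a hyperbolic plane, with $\dim W^-<n$, and let $H=G(W^-)$. Let $P=(A\times G(W))\ltimes N$ be the stabilizer of an isotropic line of the plane, where $A\cong E^*$, and let $\overline N$ be the opposite unipotent radical. We call an irreducible representation $\rho=\chi\otimes\sigma_0$ of $P/N$ \emph{good} if $\Ind_P^H\rho$ is irreducible. For an $N$-invariant vector $z$, we write $z_{\rm good}$ for the sum of its good isotypic components.

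By the Jordan decomposition of characters (recalled in the appendix), $\rho$ is good whenever the two eigenvalues attached to $\chi$ are distinct and lie outside $\eig(\sigma_0)$. Thus, for each $\sigma_0$, at least half of the characters $\chi$ give a good $\rho$.

\begin{lem}\label{lem:jacquet}
There is an efficient natural contraction $I:\C^{\overline N}\otimes Z^N\to Z$, defined for $H$-modules $Z$, such that $\|I(\ket x\otimes z)\|\ge c\|z_{\rm good}\|$ for all $x\in\overline N$ and $z\in Z^N$.
\end{lem}
\begin{proof}
Given the label of $\sigma\in\Irr(H)$, list the representations $\rho_1,\dots,\rho_l$ of $P/N$ whose eigenvalues lie in $\eig(\sigma)$. Their number is bounded, and they include every $\rho$ with $\Ind_P^H\rho\cong\sigma$. By Theorem \ref{thm:labels} for $G(W)$, we can prepare
$$\tau_\sigma=l^{-1/2}\sum_i\ket i\otimes\Omega_{\rho_i}\in\mathcal T=\C^C\otimes L^2(H),$$
where $\Omega_{\rho_i}\in L^2(P)\subseteq L^2(H)$ is the character state for $P$. If $l=0$, put $\tau_\sigma=0$.

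Let $M=L^2(H/P)\otimes Z$, with the diagonal action, and let $\mathrm{ev}=\bra P\otimes1:M\to Z$. Consider the contraction
$$\Theta=\sum_\sigma\bra{\tau_\sigma}\,S_{Z,\mathcal T}\circ\mathrm{ev}\circ S_{M,\mathcal T}\,\ket{\tau_\sigma}\,e_\sigma:M\to Z.$$
The summand of $\sigma$ takes values in $e_\sigma Z$. Hence $\Theta$ is efficient, as the label can be computed from $M$ at the start and erased using $Z$ at the end. Write $e_\sigma M=\sigma\otimes M'$, $e_\sigma Z=\sigma\otimes Z'$ and $e_\sigma\,\mathrm{ev}\,e_\sigma=\sum_ib_i\otimes b_i'$, with $b_i\in\End(\sigma)$. The two swaps move $b_i$ to $\mathcal T$, so the summand of $\sigma$ is
\begin{equation}\label{eq:theta}
1\otimes\sum_i\bra{\tau_\sigma}b_i\ket{\tau_\sigma}\,b_i'.
\end{equation}
In particular, $\Theta$ is $H$-equivariant. We define $I(\ket x\otimes z)=\Theta(\ket{xP}\otimes xz)=x\,\Theta(\ket P\otimes z)$.

Let $\rho$ be good, let $\sigma=\Ind_P^H\rho$, and let $\Pi$ be the projection of $\sigma$ onto its unique copy of $\rho$. Let $\phi:\rho\to Z^N$ be a $P$-map. By Frobenius reciprocity, $\ket P\otimes\phi$ and $\phi$ extend to $H$-maps $\mu:\sigma\to M$ and $\zeta:\sigma\to Z$, and we have $\mathrm{ev}\circ\mu=\zeta\circ\Pi$. By \eqref{eq:theta}, $\Theta\mu=p_\rho\zeta$, where $p_\rho=\bra{\tau_\sigma}\Pi\ket{\tau_\sigma}\ge1/l$. Therefore the $P$-map $z\mapsto\Theta(\ket P\otimes z)$ is multiplication by $p_\rho$ on the $\rho$-isotypic part of $Z^N$. It sends different isotypic parts to orthogonal subspaces, and the lemma follows.
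\end{proof}

Now suppose that $k\ge3$. Let $f^-$ be the block with basis $e_2,\dots,e_{k-1}$, and let $U^-$ be its unipotent group. Its complement is $W^-=Ee_1\oplus W\oplus Ee_k$. We take $P\le G(W^-)$ to be the stabilizer of $Ee_1$, and $Z=\mathcal D_{f^-}(Y)$.

\begin{lem}\label{lem:exchange}
There is an efficient natural isometry $\iota:\mathcal D_f(Y)\to Z^N$ with $G(W)$-stable image, such that $\ket a\otimes y\mapsto a\,\iota(y)$ is an efficient isometry $\C^A\otimes\mathcal D_f(Y)\to Z^N$.
\end{lem}
\begin{proof}
We move $e_1$ along the flag by root exchanges, as in \cite[Chapter 7]{GRS}. For $1\le t\le j$, let $U_t$ be the unipotent radical for the flag defined by
$$e_2,\dots,e_t,\ e_1,\ e_{t+1},\dots,e_j.$$
Thus $U_1=U$. Put $j'=j$ for odd $k$ and $j'=j-1$ for even $k$. For $x\in E$, let $u_t(x)$ and $v_t(x)$ be root elements of $U_t$ with
$$u_t(x)e_1=e_1+xe_t\quad(2\le t\le j),\qquad v_t(x)e_{t+1}=e_{t+1}+xe_1\quad(1\le t\le j').$$
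The two corresponding matrix coefficients are homomorphisms $U_t\to E$. Let $R_t$ be the kernel of the second one. The kernel of the first one is then $R_{t-1}$. The formula for $\omega$, with the term $x_1$ omitted, defines a representation $\omega_t$ of $R_t$. Put $Z_t=(Y\otimes\overline\omega_t)^{R_t}$. The group $A\times G(W)$ acts on $Z_t$, with $A$ acting on $Y$ only.

The elements $v_1(x)$, acting on $Y$, give an action of $E$ on $Z_1$. The space $\mathcal D_f(Y)$ is the eigenspace of a non-trivial character, and $A$ permutes the non-trivial characters freely. By Lemma \ref{lem:expand}, $\ket a\otimes y\mapsto ay$ is an efficient isometry $\C^A\otimes\mathcal D_f(Y)\to Z_1$. It remains to give an efficient isometry $Z_1\to Z^N$ which is $A\times G(W)$-equivariant up to a character.

Let $2\le t\le j'$. On the invariants of $R_t\cap R_{t-1}$, the elements $u_t(x)$ and $v_t(y)$ define two actions of $E$, with commutator $\psi_E(\pm xy)$. Their fixed spaces are $Z_t$ and $Z_{t-1}$, respectively. Apply Lemma \ref{lem:expand} to the translates $u_t(x)Z_{t-1}$, and insert the uniform superposition of $x$. We get the efficient isometry
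$$Z_{t-1}\to Z_t,\qquad z\mapsto|E|^{-1/2}\sum_{x\in E}u_t(x)z.$$
It is a multiple of the average over $R_t$, so it is equivariant.

If $k$ is odd, then $R_j=U^-N$ and $Z_j=Z^N$, and we are done.

If $k$ is even, then $U^-N=U_j=u_j(E)\ltimes R_{j-1}$. We use the mixed model $\omega_{W^-}=L^2(E)\otimes\omega_W$, in which $u_j(E)$ acts by translations of $L^2(E)$. On $\delta_0\otimes\omega_W$, the group $N$ acts trivially, $A$ acts by a character, and $G(W)$ acts by $\omega_W$. Hence $z\otimes\delta_0$ is $R_{j-1}$-invariant for $z\in Z_{j-1}$. The last isometry that we need is
$$Z_{j-1}\to Z^N,\qquad z\mapsto|E|^{-1/2}\sum_{x\in E}u_j(x)(z\otimes\delta_0).$$
It is efficient because $x$ can be read from the register $L^2(E)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:funnel}]
For $k=1$ we have $\mathcal D_f(Y)=Y$ and $\kappa(1,n)=0$.

For $k=2$, the group $U$ is a Heisenberg group. Choose complementary Lagrangians $\Lambda,\Lambda'$ of $W$ over $\F$. Let $U'\le U$ be the abelian preimage of $\Lambda$, and let $Y_0$ be the subspace of $Y$ on which $U'$ acts as it does on $\delta_0\in\omega_W=L^2(\Lambda')$. The map $y\mapsto|\Lambda'|^{-1/2}\sum_{w\in\Lambda'}w(y\otimes\delta_0)$ is an efficient unitary $Y_0\to\mathcal D_f(Y)$. Translate $Y_0$ by $\Lambda'$, and then by the torus elements that scale $e_1$ by representatives of $\F^*/\{\pm1\}$. The translates belong to distinct characters of $U'$. By Lemma \ref{lem:expand}, we get a funnel of width $|W|^{1/2}(q-1)/2\ge cq^{\kappa(2,n)}$.

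Let $k\ge3$, and let $z$ be in the image of $\iota$. Each $G(W)$-isotypic component of $z$ is again in this image, so it is orthogonal to its non-trivial $A$-translates. Its norm is therefore equally distributed among the characters of $A$. It follows that $\|(az)_{\rm good}\|^2\ge\frac12\|z\|^2$ for all $a\in A$. Lemmas \ref{lem:jacquet} and \ref{lem:exchange} now give a funnel from $\mathcal D_f$ to $\mathcal D_{f^-}$ of width $|\overline N||A|$. With $l=n-k+2$, this width has order $q^{l-1}$, $q^{l}$ or $q^{2l-1}$ in the orthogonal, symplectic or hermitian case, respectively. In each case the exponent is $\kappa(k,n)-\kappa(k-2,n)$. We conclude by induction on $k$.
\end{proof}

\subsection{Non-vanishing of iterated descents}

Let $\bff=(f_1,\dots,f_r)$ be a sequence of blocks of sizes $k_i$, on mutually orthogonal subspaces $X_i$. Put $W_0=V$ and $W_i=(X_1+\dots+X_i)^\perp$. We regard $f_i$ as a block in $W_{i-1}$, with unipotent group $U^{(i)}\le G(W_{i-1})$ and Lie algebra $\uu_i$. Define
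$$\mathcal D_\bff=\mathcal D_{f_r}\circ\dots\circ\mathcal D_{f_1},\qquad\kappa(\bff)=\sum_i\kappa(k_i,\dim W_{i-1}).$$

\begin{thm}\label{thm:nonvanishing}
There is a bounded list of sequences $\bff$, such that for every $\pi\in\Irr(G)$ one of them satisfies $\mathcal D_\bff(\pi)\ne0$ and $d_\pi\le Cq^{\kappa(\bff)}$.
\end{thm}

Iterated descents are compared with nilpotent orbits in \cite{GRS03} for automorphic forms, and in \cite{PW1,PW2,Wang} for finite fields. See also \cite{GGS} for degenerate Whittaker models. We give a direct proof of the statement that we need.

For a nilpotent $f\in\g$, let $\mathcal O_f$ be its orbit over $\overline\F$, and let $\g=\bigoplus\g_i$ be an associated grading, with $f\in\g_{-2}$. Let $\Gamma_f$ be the character of $G$ induced from the character $\cay(X)\mapsto\psi(\tr Xf)$ of $\cay(\g_{\ge2})$. Up to positive scalars, these are Kawanaka's generalized Gelfand--Graev characters. Since $p$ is good for $G$, we have the following.

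\begin{thm}[{\cite[Theorem 11.2]{Lusztig}, \cite[Theorem 3.7]{GM}, \cite[Section 14]{Taylor}}]\label{thm:wf}
For every $\pi\in\Irr(G)$ there is a nilpotent $f\in\g$ such that $\langle\chi_\pi,\Gamma_f\rangle\ne0$, and such that $\langle\chi_\pi,\Gamma_{f'}\rangle=0$ whenever $\dim\mathcal O_{f'}>\dim\mathcal O_f$. The degree polynomial of $\pi$ has degree $\frac12\dim\mathcal O_f$. In particular, $d_\pi\le Cq^{\frac12\dim\mathcal O_f}$.
\end{thm}

We attach a sequence $\bff$ to a nilpotent $f$ of Jordan type $\lambda$. By \cite[Chapter IV]{SS}, $V$ is an orthogonal sum of a space on which $f=0$ and of $f$-stable spaces of two kinds. A space of the first kind is a block of size $k\ge2$. A space of the second kind is the sum of two totally isotropic cyclic subspaces of dimension $k\ge2$, with generators $a,b$ satisfying $\langle f^ia,b\rangle=\delta_{i,k-1}$. It occurs only for even $k$ in the orthogonal case, and for odd $k$ in the symplectic case.

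In a space of the second kind, put $y=a+fb$ and $y'=a-fb$. Then
$$\langle f^iy,y\rangle=-2\delta_{i,k-2},\qquad\langle f^iy,y'\rangle=0.$$
Hence this space is the orthogonal sum of
$$X'=\mathrm{span}(y,fy,\dots,f^{k-2}y)\quad\text{and}\quad X''=\mathrm{span}(b,y',fy',\dots,f^{k-1}y').$$
Since $fb=\frac12(y-y')$ and $f^{k-1}y=f^{k-1}y'$, the compressions $f',f''$ of $f$ to $X',X''$ are blocks of sizes $k-1$ and $k+1$, with first vectors $y$ and $b$. We obtain $\bff$ by ordering the summands by decreasing $k$, and replacing each summand of the second kind by $(f',f'')$.

\begin{lem}\label{lem:sequence}
We have $\kappa(\bff)=\frac12\dim\mathcal O_f$, and $f-\sum_if_i$ is orthogonal to $\bigoplus_i\uu_i$.
\end{lem}
\begin{proof}
Append ones to $(k_i)$ so that its sum is $n$, and put $\Delta=n^2-\sum_i(2i-1)k_i$. Summing the formula for $\kappa$, we get $2\kappa(\bff)=\Delta$ in the hermitian case, and $2\kappa(\bff)=\frac12\Delta+\eta\sum_i\lfloor k_i/2\rfloor$ otherwise. For $(k_i)=\lambda$ these are the usual formulas for $\dim\mathcal O_f$. Replacing a pair $(k,k)$ of the second kind by $(k-1,k+1)$ lowers $\frac12\Delta$ by one and raises $\eta\sum_i\lfloor k_i/2\rfloor$ by one. This proves the first assertion.

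For the second assertion, consider $\xi=f-f'-f''$ on a summand $X'\oplus X''$, with $X'=X_i$. It lies in $\g(W_{i-1})$, which is orthogonal to $\uu_h$ for $h<i$. It kills every basis vector of $X'$ but the last, so it preserves the flag of $f_i$ and is orthogonal to $\uu_i$. Its compression to $W_i$ is zero, so it is orthogonal to $\uu_h$ for $h>i$.
\end{proof}

Next, we express $\mathcal D_\bff$ through a character of a unipotent group. For odd $k_i$, put $\uu_i'=\uu_i$. For even $k_i$, choose a Lagrangian $\Lambda_i\subseteq W_i$ over $\F$ which is stable under the $p$-group $U^{(i+1)}\cdots U^{(r)}$, and let $\uu_i'\subseteq\uu_i$ be the preimage of $\Lambda_i$. Let $\rr=\bigoplus_i\uu_i'$, and let $R$ be the semidirect product of the groups $\cay(\uu_i')$. The characters $\cay(X)\mapsto\psi(\tr Xf_i)$ of these groups combine to a character $\psi_R$ of $R$.

For even $k_i$, the $\psi_R$-eigenspace of $\cay(\uu_i')$ in $\omega$ is a line. The stabilizer of $\Lambda_i$ acts on it by a quadratic character, so the later unipotent groups fix it. By induction on $r$,
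\begin{equation}\label{eq:dimD}
\dim\mathcal D_\bff(\pi)=\langle\chi_\pi,\Ind_R^G\psi_R\rangle.
\end{equation}
We also have
\begin{equation}\label{eq:cayley}
R=\cay(\rr),\qquad\psi_R(\cay X)=\psi(\tr Xf)\quad(X\in\rr).
\end{equation}
To see this, write $X=X_0+X_1$, with $X_0\in\uu_1'$ and $X_1\in\g(W_1)$. The Levi component of $\cay X$ is $\cay X_1$, to which induction applies. For $l\ge2$, the power $X^l$ does not contribute to the coordinates $x_i$ that occur inside $\psi_E$. If $k_1$ is even and $w\in\Lambda_1$ is the image of $X_0$, then $X^l$ contributes $X_1^{l-1}w\in\Lambda_1$ to the $W_1$-coordinate. It contributes a multiple of the symplectic pairing of $X_1^{l-2}w$ and $w$ to the central coordinate, and this pairing is zero. This gives \eqref{eq:cayley} with $\sum f_i$ in place of $f$, which is equivalent to it by Lemma \ref{lem:sequence}.

\begin{lem}\label{lem:dominance}
Every nilpotent $\xi\in f+\rr^\perp$ satisfies $\dim\mathcal O_\xi\ge\dim\mathcal O_f$.
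\end{lem}
\begin{proof}
We first show, by induction on $r$, that for every $\xi\in\sum f_i+\rr^\perp$ and every $i\le r$, some $i$ vectors generate a $\xi$-stable subspace of dimension at least $k_1+\dots+k_i$.

Use the notation of Section \ref{subsec:descents} for $f_1$, and put $V_a=\mathrm{span}(e_1,\dots,e_a)$. Since $\xi-f_1$ is orthogonal to $\uu_1'$, we have $\xi e_a\in e_{a+1}+V_a$ for $a<j$, and $\xi e_j\in e_{j+1}+w+V_j$ if $j\ge1$. Here $w=0$ for odd $k_1$, and $w\in\Lambda_1$ for even $k_1$. Therefore $\langle\xi^ae_1,e_1\rangle$ is zero for $a<k_1-1$ and non-zero for $a=k_1-1$. Thus $e_1,\xi e_1,\dots,\xi^{k_1-1}e_1$ span a non-degenerate space, whose orthogonal complement is the graph of a map $W_1\to V_j$. An element of $U^{(1)}$ moves this graph to $W_1$. For even $k_1$, its $W_1$-coordinate is $\pm w$, so in both cases it lies in $R$.

By \eqref{eq:cayley}, $R$ preserves $\sum f_i+\rr^\perp$. We may therefore assume that the above span is $X_1$. The compression $\xi'$ of $\xi$ to $W_1$ satisfies our hypothesis for $(f_2,\dots,f_r)$. A $\xi$-stable subspace containing $e_1$ is the sum of $X_1$ and a $\xi'$-stable subspace of $W_1$. The claim follows.

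Now let $\xi$ be nilpotent of type $\mu$. The claim gives $\mu_1+\dots+\mu_i\ge k_1+\dots+k_i$ for $i\le r$. The right hand side is $\lambda_1+\dots+\lambda_i$, unless $i$ is the first index of a pair $(k-1,k+1)$. For such $i$, the partial sums of $\mu$ are concave and those of $\lambda$ are linear on $[i-1,i+1]$, so we again get $\mu_1+\dots+\mu_i\ge\lambda_1+\dots+\lambda_i$. The remaining parts of $\lambda$ equal one. Hence $\mu$ dominates $\lambda$, which implies the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonvanishing}]
We take one sequence for each $G$-class of nilpotent elements. Given $\pi$, choose $f$ as in Theorem \ref{thm:wf}. The bound on $d_\pi$ follows from Lemma \ref{lem:sequence}.

For a class function $\varphi$ with unipotent support, put $\widehat\varphi(\xi)=\sum_X\varphi(\cay X)\psi(-\tr X\xi)$, where $X$ runs over the nilpotent elements. By the formula for an induced character, $\widehat\Gamma_{f'}(\xi)$ is the number of $g\in G$ with $g\xi g^{-1}\in f'+\g_{\ge-1}$, where the grading is that of $f'$. The grading contracts this affine space to $f'$. Hence, for nilpotent $\xi$, the condition $\widehat\Gamma_{f'}(\xi)\ne0$ implies $f'\in\overline{\mathcal O_\xi}$.

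If moreover $\xi\in\mathcal O_{f'}$, then $\xi$ is $G$-conjugate to $f'$. Indeed, let $\mathfrak s$ be a graded complement to $[\g_{\ge1},f']$ in $\g_{\ge-1}$. Successive conjugations by $\cay(\g_1),\cay(\g_2),\dots$ move any element of $f'+\g_{\ge-1}$ into $f'+\mathfrak s$. The space $\mathfrak s$ meets the tangent space $[\g,f']$ trivially, so $f'$ is isolated in the intersection of $f'+\mathfrak s$ with $\mathcal O_{f'}$. By the contraction, it is the only point.

Thus the matrix $(\widehat\Gamma_{f'}(\xi))$, indexed by the nilpotent $G$-classes ordered by dimension, is triangular. Its blocks of constant dimension are diagonal and positive. Consequently the $\Gamma_{f'}$ form a basis of the class functions with unipotent support, and we can write
$$\varphi=\Ind_R^G\psi_R=\sum_{f'}c_{f'}\Gamma_{f'}.$$
By \eqref{eq:cayley}, $\widehat\varphi(\xi)$ is the number of $g$ with $g\xi g^{-1}\in f+\rr^\perp$. By Lemma \ref{lem:dominance} and triangularity, $c_{f'}=0$ when $\dim\mathcal O_{f'}<\dim\mathcal O_f$. When the dimensions are equal, $c_{f'}=\widehat\varphi(f')/\widehat\Gamma_{f'}(f')\ge0$, and $c_f>0$. The orbits of larger dimension do not contribute to $\langle\chi_\pi,\varphi\rangle$. By \eqref{eq:dimD}, we get $\dim\mathcal D_\bff(\pi)\ge c_f\langle\chi_\pi,\Gamma_f\rangle>0$.
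\end{proof}

We can now complete the induction.

\begin{proof}[Proof of Theorem \ref{thm:sampling}]
The case $n=0$ is trivial. Assume the theorem in dimensions less than $n$. Compose the funnels of Theorem \ref{thm:funnel} for the blocks $f_i$ in $W_{i-1}$. For each $\bff$, we get a funnel from $\mathcal D_\bff$ to the identity functor, of width at least $cq^{\kappa(\bff)}$. By Theorem \ref{thm:nonvanishing}, the assumptions of Proposition \ref{prop:swap} hold. Hence $S$ is efficient, and Lemma \ref{lem:clone} gives the second assertion.
\end{proof}

\section{The relation with the quantum Fourier transform}\label{sec:qft}

In this section, we use the funnels once more, in order to write the two tensor factors of $\End(\pi)$ in short registers.

\subsection{Preliminaries and notations}

A natural operator acts on $\End(\pi)\subseteq L^2(G)$ by left multiplication. The complex conjugate circuit, applied to right translations, acts by right multiplication with the adjoint operator. For $\Gamma=\mathcal D_\bff(\pi)$, we thus realize $\Hom(\Gamma,\pi)$, $\Hom(\pi,\Gamma)$ and $\End(\Gamma)$ inside the tensor product of $L^2(G)$ with ancillas. All the operators below are controlled by the label of $\pi$.

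Let $I$ be the funnel of $\bff$, let $K$ be its width, and let $B=B_I$. Multiply $\Omega_\pi$ by $I^*$ on the left and by $I$ on the right, and project the two registers $\C^K$ onto their maximally entangled state. We obtain the efficient vector
\begin{equation}\label{eq:vector}
(Kd_\pi)^{-1/2}\sum_sI_s^*I_s=\sqrt{K/d_\pi}\;B\in\End(\Gamma).
\end{equation}
By Theorem \ref{thm:nonvanishing}, there is a constant $C_0$ such that some sequence in our list has $d_\pi\le C_0K$ and $\Gamma\ne0$. The first condition can be checked from the label. When it holds, the norm of \eqref{eq:vector} is zero if $\Gamma=0$, and at least $c$ otherwise. We can therefore compute the first sequence that satisfies both conditions. From now on we use this sequence, and we put $m_\pi=\dim\Gamma$. Since $cKm_\pi\le\tr(I^*I)\le d_\pi$, we have
\begin{equation}\label{eq:sizes}
m_\pi\le C,\qquad cd_\pi\le K\le Cd_\pi.
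\end{equation}

The operator $B$ is efficient, being a normalized partial trace of $I^*I$. Multiplying \eqref{eq:vector} by $B^{-1}$ and normalizing, we see that $\Omega_\Gamma=m_\pi^{-1/2}\,\mathrm{id}_\Gamma$ is efficient.

\subsection{The transform}

\begin{thm}\label{thm:qft}
There are $\widetilde\pi$, $m_\pi$ and $D_\pi$ as in the introduction, for which the map \eqref{eq:main} is an efficient isometry.
\end{thm}

The matrices $\widetilde\pi(g)$ are defined through the following embedding.

\begin{lem}\label{lem:encode}
There are efficient isometries $J_\pi:\Hom(\Gamma,\pi)\to\C^{D_\pi}$ with $D_\pi\le Cd_\pi\log q$.
\end{lem}
\begin{proof}
Multiply $x\in\Hom(\Gamma,\pi)$ by $I^*$ on the left, and project onto $\Omega_\Gamma$. This gives an efficient contraction
$$J^0(x)=m_\pi^{-1/2}\big(\tr(I_s^*x)\big)_s\in\C^K.$$
By Schur orthogonality and \eqref{eq:sizes},
$$\Av_{g\in G}\|J^0(gx)\|^2=\frac1{m_\pi d_\pi}\sum_s\|xI_s^*\|^2=\frac K{m_\pi d_\pi}\tr(xBx^*)\ge c\|x\|^2.$$
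We apply the matrix Chernoff bound \cite[Theorem 1.1]{Tropp}. It says that the average of $l$ independent positive contractions in dimension $D$, each with mean at least $c$, is at least $c/2$, except with probability $De^{-cl/8}$. The direct sum of the spaces $\Hom(\Gamma,\pi)$ has dimension at most $C|G|$. Hence there are $g_1,\dots,g_l\in G$, with $l\le C\log q$, such that the efficient map
$$x\longmapsto l^{-1/2}\sum_{i=1}^l\ket i\otimes J^0(g_ix)\in\C^{lK}$$
has all its singular values at least $c$, for every $\pi$. Let $J_\pi$ be its polar part.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:qft}]
For $x\in\End(\pi)$, let $L_x$ be left multiplication by $x$ on $\Hom(\Gamma,\pi)\cong\pi^{\oplus m_\pi}$. Define $\widetilde\pi(g)=J_\pi L_{\pi(g)}J_\pi^*$.

Let $x=vw^*\in\End(\pi)\subseteq L^2(G)$. We compute the label of $\pi$ by Theorem \ref{thm:sampling}, and prepare $\Omega_\Gamma$ in a second register. Applying $S$ to the two left actions, and regrouping the ancillas, we transform $x\otimes\Omega_\Gamma$ into
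$$m_\pi^{-1/2}\sum_i(v\gamma_i^*)\otimes(\gamma_iw^*),$$
where $(\gamma_i)$ is an orthonormal basis of $\Gamma$. Now apply $J_\pi$ to the first factor, and the complex conjugate circuit to the second. The result is
$$m_\pi^{-1/2}\sum_iJ_\pi(v\gamma_i^*)\otimes\overline{J_\pi(w\gamma_i^*)}=m_\pi^{-1/2}\sum_{a,b}(J_\pi L_xJ_\pi^*)_{ab}\,\ket{a,b}.$$
By linearity, the right hand side describes the output for every $x\in\End(\pi)$. The component of $\ket g$ in $\End(\pi)$ is $\sqrt{d_\pi/|G|}\,\pi(g)$, and we obtain \eqref{eq:main}. Each step is an efficient isometry.
\end{proof}

The definition of $\widetilde\pi$ also gives circuits for the representation matrices.

\begin{cor}
The map $\ket{\pi,g}\otimes y\mapsto\ket{\pi,g}\otimes\widetilde\pi(g)y$ is efficient.
\end{cor}

\appendix

\section{Labels and character states}\label{sec:labels}

In this appendix, we prove Theorem \ref{thm:labels}. Bold letters denote algebraic groups over $\F$, plain letters denote their rational points, and a star denotes the dual group. We write $\mathbf C(s)$ for the connected centralizer of $s$ in $\mathbf G$.

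We use the following properties of Lusztig induction and restriction, see \cite[Chapters 12, 13]{DM} and \cite[Section 8.4]{CE}. Both respect Lusztig series $\mathcal E(G,s)$, and each series has bounded size. If the centralizer of $s$ in $\mathbf G^*$ lies in a Levi subgroup $\mathbf L^*$, then $\pm R_L^G$ is a bijection $\mathcal E(L,s)\to\mathcal E(G,s)$. For $g=su\in G$ in Jordan form, we have
\begin{align}
\chi(g)&={}^*R_M^G\chi(g)\qquad\text{if $\mathbf M$ is a Levi subgroup containing $\mathbf C(s)$},\label{eq:res}\\
R_L^G\phi(g)&=\sum_hR_{C(t)\cap L}^{C(t)}\big(\phi(t\,\cdot)\big)(h^{-1}uh),\qquad t=h^{-1}sh.\label{eq:ind}
\end{align}
In \eqref{eq:ind}, $h$ runs over the boundedly many double cosets $C(s)hL$ for which $t\in L$.

Let $\pi\in\mathcal E(G,s)$. The eigenspaces of $s$ define a Levi subgroup $\mathbf L^*$. In the orthogonal and symplectic cases, the eigenvalues $\pm1$ together give one classical factor, and the other eigenvalues give general linear factors. In the hermitian case all the factors are general linear over $\overline\F$. Write $s=zs_0$, where $z$ is scalar on the general linear factors, and $s_0$ lies in the classical factor and satisfies $s_0^2=1$. Then
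$$\chi_\pi=\pm R_L^G(\widehat z\,\rho),\qquad\rho\in\mathcal E(L,s_0).$$
Here $\widehat z$ is a character of the determinants of the general linear and unitary factors of $L$. Up to conjugacy there are boundedly many pairs $(L,\rho)$, and we fix representatives.

We call $(L,\rho,z)$ a \emph{name} of $\pi$. A triple is a name exactly when the eigenvalues of $z$ on the different linear summands are distinct, and, outside the hermitian case, different from $\pm1$. This is checked from the exponents. The \emph{label} of $\pi$ is its lexicographically first name.

\begin{lem}\label{lem:values}
A circuit of polynomial size computes $\chi_\pi(g)$, within $\varepsilon$, from $g$ and a name of $\pi$.
\end{lem}
\begin{proof}
Consider pairs $(t,u')$, with $t\in L$ semisimple and $u'\in C(t)$ unipotent. Let $\mathbf Z(t)$ be the connected center of $\mathbf C(t)$. We say that $(t_1,u_1')$ and $(t_2,u_2')$ have the same \emph{type} if, after conjugating one of them by $L$, we have $\mathbf C(t_1)=\mathbf C(t_2)$, the element $t_1t_2^{-1}$ is a square in $Z(t_1)$, and $u_1',u_2'$ are conjugate in $C(t_1)$. There are boundedly many types.

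Let $\mathbf M$ be the centralizer of $\mathbf Z(t)$ in $\mathbf L$. Since $s_0^2=1$, the constituents of ${}^*R_M^L\rho$ have central characters of order at most two. By \eqref{eq:res} for $L$, we get $\rho(t_1v)=\rho(t_2v)$ for $t_1,t_2$ as above and for every unipotent $v\in C(t_1)\cap L$. Hence, for $\phi=\widehat z\rho$, each term of \eqref{eq:ind} is $\widehat z(t)$ times a number which depends only on $(L,\rho)$ and on the type of $(t,h^{-1}uh)$. We build these boundedly many numbers into the circuit.

The determinants on which $\widehat z(t)$ depends are products of eigenvalues of $g$. We can list their boundedly many possible values, and evaluate $\widehat z$ on them by discrete logarithms. It remains to count the double cosets with a given type and given determinants. The Jordan decomposition and the groups $\mathbf C(t)$, $\mathbf Z(t)$ are described by eigenspaces over $\F_{q^\nu}$. Thus the assertion that there are at least $i$ such double cosets is a first-order formula of bounded length over $\F$, with parameters. By Kiefer's theorem \cite{Kiefer}, each formula is equivalent, uniformly over finite fields, to a Boolean combination of polynomial equations and of assertions that a one-variable polynomial has a root. These are decided in polynomial time.

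Finally, the sign is determined by $\chi_\pi(1)>0$.
\end{proof}

\begin{lem}\label{lem:prepare}
Controlled by a name of $\pi$, the vector $\Omega_\pi$ is efficient.
\end{lem}
\begin{proof}
Let $g=su$, let $\mathbf Z$ be the connected center of $\mathbf C(s)$, and let $\mathbf M$ be the centralizer of $\mathbf Z$. Let $\mathbf X_g$ be the closure of the union of the conjugates of $\mathbf Zg$. There are boundedly many such varieties, and Lemma \ref{lem:variety} applies to them. We have $\dim\mathbf X_g\le\dim\mathbf G-\dim C_{\mathbf G}(g)+\dim\mathbf Z$.

The function $z\mapsto{}^*R_M^G\chi_\pi(zg)$ is a linear combination of boundedly many characters of $Z$. Its maximum modulus squared is therefore at most $C$ times its mean square. All but a fraction $C/q$ of the elements $z\in Z$ satisfy $\mathbf C(zs)=\mathbf C(s)$, and for these the function equals $\chi_\pi(zg)$, by \eqref{eq:res}. Hence the sum of $|\chi_\pi(zg)|^2$ over these $z$ is at least $c|Z||\chi_\pi(g)|^2$. Each conjugacy class contains boundedly many of the elements $zg$. Since $\langle\chi_\pi,\chi_\pi\rangle=1$, we get
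$$|\chi_\pi(g)|^2\le Cq^{\dim C_{\mathbf G}(g)-\dim\mathbf Z}\le C|G|\,q^{-\dim\mathbf X_g}.$$

For each of our varieties $\mathbf X$, take the vector of Lemma \ref{lem:variety}. Multiply its coefficient at $g$ by $q^{\frac12\dim\mathbf X}|G|^{-1/2}\,\overline{\chi_\pi(g)}$ if $\mathbf X$ is the first variety containing $g$, in a fixed ordering by increasing dimension, and by zero otherwise. This function is bounded by the above estimate, and computable by Lemma \ref{lem:values}. The sum of the resulting vectors is $\Omega_\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:labels}]
A name determines $\eig(\pi)$, and Lemma \ref{lem:values} gives $d_\pi$. Given $\Sigma$, we list the boundedly many names whose eigenvalues lie in $\Sigma$. The states of two names are either equal or orthogonal, so by Lemma \ref{lem:prepare} we can decide which names belong to the same representation. This proves the first two parts.

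For the third part, take a copy of $\Omega_\pi$. Measure whether $g$ has distinct eigenvalues, and measure the algebra $E[g]$. If the eigenvalues are distinct, this algebra determines a maximal torus $T$, and the remaining state is supported on the set $T'$ of elements of $T$ with distinct eigenvalues. Diagonalize $T$ over $\F_{q^\nu}$, and measure in the Fourier basis of $T$. The outcome $(T,\theta)$ determines the eigenvalues of its dual semisimple element.

There is a pair $(T,\theta)$ with $\langle\chi_\pi,R_T^G\theta\rangle\ne0$, and the eigenvalues that it determines are $\eig(\pi)$. By \eqref{eq:res}, we have $\chi_\pi=\sum_{\theta'}\langle\chi_\pi,R_T^G\theta'\rangle\theta'$ on $T'$. The coefficients are integers, and the sum of their absolute values is bounded. Since $|T\setminus T'|\le C|T|/q$, a conjugate of $(T,\theta)$ is observed with probability at least
$$\frac{|G|}{|N_G(T)|}\cdot\frac1{|G||T|}\Big|\sum_{t\in T'}\chi_\pi(t)\overline{\theta(t)}\Big|^2\ge\frac{|T|}{|N_G(T)|}\Big(1-\frac Cq\Big)^2\ge c.$$
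After each such measurement, we list the labels compatible with the observed eigenvalues, and test the state of each of them against a new copy of $\Omega_\pi$. Repeating this $C\log(1/\varepsilon)$ times finds the label with probability at least $1-\varepsilon$.
\end{proof}

\end{document}
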